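\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Var{\operatorname{Var}}
\def\eps{\varepsilon}

\title{Deviation inequalities for random walks\\ in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider random walks on an acylindrically hyperbolic group whose transition probabilities vary randomly from site to site. The environment is uniformly elliptic and i.i.d., or more generally finitely dependent. We assume no reversibility, no ballisticity condition and no smallness of the disorder. We show that the trajectory always splits into independent pieces whose size has an exponential tail. We deduce an exponential deviation inequality and a quenched invariance principle in every word metric, as well as the Lipschitz dependence of the rate of escape on the law of an i.i.d.\ environment. The results apply to non-elementary hyperbolic groups, Mapping Class Groups and $Out(F_n)$.
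\end{abstract}

\section{Introduction}

This paper is about walks on groups with hyperbolic features whose transition probabilities are themselves random. Throughout, $G$ is a finitely generated group with neutral element $id$, $S$ is a finite symmetric generating set, and $d$ is a word metric, not necessarily that of $S$. An \emph{environment} $\omega$ assigns a probability measure $\omega_x$ on $S$ to every $x\in G$. The walk $(Z_n)_{n\ge0}$ starts at $id$ and jumps from $x$ to $xs$ with probability $\omega_x(s)$. Its law $P^\omega$ is the \emph{quenched} law. The average of $P^\omega$ over a random environment is the \emph{annealed} law $\P$. We call a random environment \emph{admissible} if it is invariant, uniformly elliptic and finitely dependent (Definition \ref{df:adm}). The main example is that of i.i.d.\ measures $\omega_x$ with $\omega_x(s)\ge\kappa>0$.

The group $G$ will be \emph{acylindrically hyperbolic} \cite{Osin}. For ordinary random walks on such groups, Mathieu and Sisto \cite{MS} proved that word length is additive along the trajectory up to an error with exponential tail, and derived a Central Limit Theorem. We show that both conclusions survive arbitrarily strong admissible disorder, and that the second one holds in almost every individual environment.

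\begin{theo}\label{theo:intro}
Let $G$ be a finitely generated acylindrically hyperbolic group, $d$ a word metric and $\omega$ an admissible random environment. Then:\\
- (Deviation inequality) there are $C,\alpha>0$ such that for all $n,m\ge 0$ and $l>0$,
$$\P\big[d(id,Z_n)+d(Z_n,Z_{n+m})-d(id,Z_{n+m})\ge l\big]\le Ce^{-\alpha l}\,;$$
- (Quenched Central Limit Theorem) there are non-random $\ell>0$ and $\sigma>0$ such that, for almost every $\omega$, the law of $(d(id,Z_n)-\ell n)/\sqrt n$ under $P^\omega$ converges to the centered Gaussian law of variance $\sigma^2$.
\end{theo}

Theorem \ref{theo:intro} comes from a structural result, Theorem \ref{theo:A}: \emph{observed at suitable random times, the walk is an ordinary random walk whose driving measure has an exponential tail.} This also gives an invariance principle, and it applies to other metrics, such as the Teichm\"uller and Weil--Petersson metrics (Theorem \ref{theo:B}). Our tail estimates depend on the environment only through its ellipticity constant and its range of dependence. As a result, the rate of escape in an i.i.d.\ environment is a Lipschitz function of the one-site law (Theorem \ref{theo:C}).

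Uniform ellipticity and the finiteness of $S$ are used throughout. Thus we do not recover the results of \cite{MS} on measures with infinite support, and we do not discuss entropy.

\medskip
{\bf Context}

The Central Limit Theorems of \cite{BQ} and \cite{MS} rest on the independence of the increments. Under $\P$ the increments are dependent, since the walk learns about the sites it visits. Under $P^\omega$ the walk is Markov, but in general it is neither homogeneous nor reversible. Goldsborough and Sisto \cite{GS} study inhomogeneous chains on groups acting on hyperbolic spaces. They assume that transition probabilities decay exponentially, uniformly in the starting point, and this fails when the environment contains arbitrarily deep traps.

On $\mathbb Z^d$, Sznitman and Zerner \cite{SZ} constructed regeneration times for walks that are transient in some direction. Sznitman \cite{Szn} obtained a Central Limit Theorem under his condition (T), which asks that the pieces between regenerations have diameters with exponential tail. The recent preprint \cite{OAI} proves that directional transience implies positive speed for uniformly elliptic i.i.d.\ environments when $d\ge2$. In these terms, we prove that on an acylindrically hyperbolic group the analogues of directional transience and of (T) always hold.

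On trees every nearest-neighbour chain is reversible, and much is known, see for instance \cite{LP,Aid}. The work closest to ours concerns Cayley graphs that are trees. In that case Athreya, Bandyopadhyay and Dasgupta \cite{ABD} proved transience in i.i.d.\ environments. With Sahasrabudhe \cite{ABDS}, they proved positive speed and the annealed Central Limit Theorem under uniform ellipticity. We know of no earlier Central Limit Theorem for general uniformly elliptic i.i.d.\ environments on a one-ended hyperbolic group, even a surface group.

\medskip
{\bf Renewal structures}

By theorems of Balasubramanya \cite{Bal} and Kerr \cite{Kerr}, the group $G$ maps to a tree, and distances in the tree are invariant up to an additive error. The fibres of this map may be infinite, and the projected walk is not Markov. We use the map in three steps.

\begin{enumerate}
\item {[Escape]} The walk has a definite chance never to visit a given distant branch of the tree. This needs no independence. It follows from a mass transport argument, in the spirit of \cite{BLPS}, which compares the exponential growth of $G$ with a linear bound given by acylindricity.
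\item {[Backtracking]} When the walk enters an unexplored branch by a prescribed route, it leaves behind a stretch of unexplored environment, marked by what we call a gate. If it comes back through the gate, it gets a new chance to escape. Long returning excursions are therefore exponentially unlikely. Gates play a role similar to that of Gou\"ezel's pivotal times \cite{Gou}.
\item {[Exposure]} A positive proportion of the points of any finite set lie next to an empty branch, so gates are created at a linear rate. This is a version of the supporting hyperplane lemmas of \cite{BE,Hut,CS}.
\end{enumerate}

We also borrow the auxiliary coins of Comets and Zeitouni \cite{CZ}, the scheme of successive attempts of \cite{SZ}, and the two-walk method of Bolthausen and Sznitman \cite{BS}.

\medskip
{\bf Organization of the paper}

Part I assumes that a renewal structure exists. It is defined in Section \ref{sec:ren}. It yields deviation inequalities in Section \ref{sec:dev}, limit theorems in Section \ref{sec:clt} and the regularity of the rate of escape in Section \ref{sec:lip}. Part II contains the construction. Section \ref{sec:prelim} is geometric, Sections \ref{sec:escape} and \ref{sec:back} carry out the three steps above, and Section \ref{sec:constr} assembles them. Section \ref{sec:other} deals with other actions. The final statements are in Section \ref{sec:main}.

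\part{Using renewal structures}

\section{Environments, coins, and renewal structures}\label{sec:ren}

In this part we only assume that $G$ has exponential growth. We write $B(a)$ for the ball of radius $a$ about $id$ in the word metric of $S$.

\subsection{Environments}

\begin{df}\label{df:adm}
A random environment is {\bf admissible}, with parameters $\kappa>0$ and $\rho\ge0$, if:
\begin{enumerate}[(i)]
\item $(\omega_{gx})_{x\in G}$ has the same law as $(\omega_x)_{x\in G}$ for every $g\in G$;
\item $\omega_x(s)\ge\kappa$ for all $x\in G$ and $s\in S$;
\item the restrictions of $\omega$ to two sets at $d$-distance greater than $\rho$ are independent.
\end{enumerate}
\end{df}

We write $P^\omega_x$ and $\P_x$ when the walk starts at $x$. Unless stated otherwise, $C$ and $\alpha$ are positive constants that may change from line to line and depend only on $G,S,d,\kappa,\rho$. A random variable $Y$ has {\bf exponential tail} if $\P[Y\ge l]\le Ce^{-\alpha l}$ for all $l$, with such constants.

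\begin{lm}\label{lm:sum}
Let $Y_1,Y_2,\dots\ge0$ satisfy $\E[e^{\alpha Y_i}\,|\,Y_1,\dots,Y_{i-1}]\le C$, and let $K$ be any random integer with exponential tail. Then $Y_1+\dots+Y_K$ has exponential tail.
\end{lm}

\begin{proof}
The sum exceeds $l$ with probability at most $\P[K>al]+C^{al}e^{-\alpha l}$. Take $a$ small.
\end{proof}

\subsection{Coins}

We generate the walk from i.i.d.\ {\bf coins} with values in $S\cup\{*\}$, each $s\in S$ having probability $\kappa/2$. If the $n$-th coin is $s$, the $n$-th step is $s$, and we call it {\bf forced}. If the coin is $*$, the walk {\bf reads} its current site $x$ and takes the step $s$ with probability $(\omega_x(s)-\kappa/2)/(1-\kappa|S|/2)$. This produces the law $P^\omega$. Each step also carries an independent {\bf mark}, uniform in $\{0,1\}$.

A {\bf record} is a possible finite initial sequence of coins, marks and steps. Stopping times and conditioning on the past refer to records. We write $\theta_nZ$ for the walk after time $n$, with its coins and marks, translated so as to start at $id$.

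\begin{lm}\label{lm:fresh}
Let $\pi$ be a record ending at $x$, and let $W\subset G$ be at distance greater than $\rho$ from the sites read by $\pi$. Given $\pi$, the continuation of the walk, stopped on leaving $W$, has the law of a $\P_x$-walk stopped on leaving $W$. This remains true if we also condition on a record of a second walk in the same environment, whose read sites are at distance greater than $\rho$ from $W$.
\end{lm}

Here and below, two walks in the same environment are independent given $\omega$.

\begin{proof}
The quenched probability of a record depends only on the sites it reads, and the quenched law of the stopped continuation depends only on $\omega|_W$. The average of their product factorizes by (iii).
\end{proof}

\subsection{Renewal structures}

\begin{df}\label{df:ren}
A {\bf renewal structure} consists of a set $V\subset G$ containing $id$ and a family of records, called {\bf blocks}, with the following properties.
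\begin{enumerate}[(R1)]
\item The event $D=\{Z_n\in V\text{ for all }n\}$ has probability at least $1/C$.
\item If a block ends at $x$, then $id\notin xV$ and the sites it reads are at distance greater than $\rho$ from $xV$. If moreover the block stays in $V$, then $xV\subset V$.
\item Almost surely there is exactly one time $\tau$ such that the record up to $\tau$ is a block and $\theta_\tau Z\in D$.
\item The number of sites visited up to time $\tau$ has exponential tail.
\end{enumerate}
\end{df}

Write $\P_D=\P[\,\cdot\,|D]$. Let $\tau_0=0$ and $\tau_{k+1}=\tau_k+\tau(\theta_{\tau_k}Z)$. Put $x_k=Z_{\tau_k}$ and $V_k=x_kV$. The record between $\tau_k$ and $\tau_{k+1}$ is called block $k$.

\begin{prop}\label{prop:iid}
Under $\P_D$ the blocks are i.i.d. Under $\P$, the walk $\theta_\tau Z$ has law $\P_D$ and is independent of block $0$. In both cases $V_1\supset V_2\supset\cdots$. Moreover $\P[\tau>n]\le Ce^{-n^\alpha}$.
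\end{prop}

\begin{proof}
Let $\pi$ be a block and $A$ an event. By (R2), (R3), Lemma \ref{lm:fresh} and invariance,
$$\P[\text{block $0$ is }\pi,\ \theta_\tau Z\in A]=\P[Z\text{ begins with }\pi]\;\P[A\cap D].$$
When block $0$ is $\pi$, (R2) shows that $D$ holds if and only if $\pi$ stays in $V$. Hence, under both $\P$ and $\P_D$, the walk $\theta_\tau Z$ has law $\P_D$ and is independent of block $0$. The first three assertions follow by iteration.

Suppose that at most $k\ge2$ sites have been visited. By exponential growth, there is an unvisited site within $a=\lceil C\log k\rceil$ steps. It is reached within $a$ steps with probability at least $\kappa^a\ge k^{-C'}$. So the probability of visiting at most $k$ sites by time $n$ is at most $k(1-k^{-C'})^{\lfloor n/(ka)\rfloor}$. Take $k=\lceil n^{1/(C'+3)}\rceil$ and use (R4).
\end{proof}

Under $\P_D$, the sequence $(x_k)$ is thus an ordinary random walk. We denote its driving measure by $\mu$. It has exponential tail by (R1) and (R4).

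We need three further properties. Let $\partial V$ be the set of points of $V$ at $d$-distance $1$ from $G\setminus V$.

\begin{df}\label{df:extra}
A renewal structure is:
\begin{itemize}
\item {\bf narrow} if there is a function $f$, depending only on $G,S,d,\kappa,\rho$, such that for every endpoint $g$ of a block and all $h,h'\in\partial V$ we have $h\ne gh'$ and
$$d(id,g)\le M\ \text{ and }\ d(h,gh')\le M\quad\Longrightarrow\quad d(id,h)\le f(M);$$
\item {\bf non-degenerate} if there are two blocks staying in $V$ with the same endpoint and different durations;
\item {\bf separating} if a second walk $Z'$, started at $id$ in the same environment, comes within distance $\rho$ of $V_k$ with probability at most $Ce^{-\alpha k}$.
\end{itemize}
\end{df}

\section{Deviation from geodesics}\label{sec:dev}

The Gromov product is $(x,y)_w=\frac12(d(w,x)+d(w,y)-d(x,y))$. It is at most the distance from $w$ to any geodesic joining $x$ and $y$. Let $\mathcal D_n$ be the supremum of $d(Z_n,\gamma)$ over all $n'\ge n$ and all $d$-geodesics $\gamma$ from $id$ to $Z_{n'}$.

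\begin{theo}\label{theo:dev}
Assume that there is a narrow renewal structure. Then for all $n,k,l$,
$$\P[\mathcal D_n\ge l]\le Ce^{-\alpha l},\qquad \P_D[\mathcal D_{\tau_k}\ge l]\le Ce^{-\alpha l},\qquad d(id,x_k)\ge k .$$
\end{theo}

The geometric step below adapts the divergence argument of \cite[Section 10]{MS}.

\begin{proof}
Let $\Delta_j$ be the $d$-diameter of $\{Z_i:\tau_j\le i\le\tau_{j+1}\}$. These variables are independent and have exponential tails. Fix $\alpha$ small and then $M$ large, so that $e^{\alpha(4\Delta_j-M)}$ has mean at most $1/4$ under both $\P$ and $\P_D$. For a finite interval $I$ of indices put $\Lambda(I)=\sum_{j\in I}(4\Delta_j-M)$. Under both laws,
\begin{equation}\label{eq:Lambda}
\text{the event $\Lambda(I)\ge l$ has probability at most } 4^{-|I|}e^{-\alpha l}.
\end{equation}
Let $\Lambda_k=\sup_{I\ni k}\Lambda(I)$ and $f=f(M)$.

\medskip
{\bf Claim.} If $\tau_k\le n<\tau_{k+1}$, then $\mathcal D_n\le\Lambda_k/2+2f+M$.

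\medskip
Let $\gamma$ be a geodesic from $id$ to $Z_{n'}$, where $\tau_{k'}\le n'<\tau_{k'+1}$ and $k'\ge k$. For $1\le j\le k'$, let $y_j\in x_j\partial V$ be its first vertex in $V_j$. Put $y_0=id$ and $y_{k'+1}=Z_{n'}$. These points appear in order along $\gamma$. By (R2) and narrowness, $y_0,\dots,y_{k'}$ are distinct. Taking $n'=\tau_{k'}$ gives the third assertion of the theorem.

Call $j\le k'$ \emph{close} if $d(x_j,y_j)\le f$; the index $0$ is close. Let $a$ be the largest close index with $a\le k$. Let $b$ be the smallest close index with $b>k$, or $b=k'+1$ if there is none. With $\Sigma=\sum_{a\le j<b}\Delta_j$, we have $d(y_a,y_b)\le\Sigma+2f$. For $a<j<b-1$, narrowness gives $\Delta_j+d(y_j,y_{j+1})>M$. We sum over $j$ and use that $\gamma$ is a geodesic:
$$M(b-a-2)\le2\Sigma+2f.$$
Hence $\Lambda_k\ge4\Sigma-M(b-a)\ge2\Sigma-2f-2M$. Since $d(Z_n,y_a)\le\Sigma+f$, the Claim follows.

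\medskip
At most $h$ intervals of size $h$ contain a given $k$. So the Claim and (\ref{eq:Lambda}) give the second assertion.

In the first assertion, the index $k$ is random. Intervals that begin at $0$ are handled by (\ref{eq:Lambda}) directly. For the others we decompose according to the value $t$ of $\tau_a$. Since $\sum_a\P[\tau_a=t]\le1$,
\begin{align*}
\sum_{a\ge1}\P\big[\tau_a\le n<\tau_{a+h},\ \Lambda([a,a+h))\ge l\big]
&\le\sum_{t\le n}\P_D\big[\tau_h>n-t,\ \Lambda([0,h))\ge l\big]\\
&\le\E_D\big[\tau_h\,;\,\Lambda([0,h))\ge l\big]\ \le\ Ch\,2^{-h}e^{-\alpha l/2}.
\end{align*}
The last step is the Cauchy--Schwarz inequality. It remains to sum over $h$.
\end{proof}

\section{Central limit theorems}\label{sec:clt}

We use the following result about defective adapted cocycles \cite[Lemma 3.4 and Theorems 4.1, 4.2, 4.9]{MS}.

\begin{theo}[Mathieu--Sisto]\label{theo:MS}
Let $Q_k$ be a real function of the first $k$ terms of an i.i.d.\ sequence with shift $\vartheta$, and let $\Psi_{j,k}=Q_{j+k}-Q_j-Q_k\circ\vartheta^j$. Assume that $A:=\E Q_1^4+\sup_{j,k}\E\Psi_{j,k}^4$ is finite. Then the limits $\lambda=\lim\E Q_k/k$ and $\sigma_0^2=\lim\Var(Q_k)/k$ exist, and $(Q_k-\lambda k)/\sqrt k$ converges in law to $\mathcal N(0,\sigma_0^2)$. Moreover, for a universal constant $c_4$,
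$$|\E Q_k-\lambda k|\le A^{1/4},\qquad \E(Q_k-\E Q_k)^4\le c_4Ak^2.$$
\end{theo}

Let $d'$ be a left-invariant pseudo-metric on $G$. Since $S$ is finite, the steps of the walk have bounded $d'$-length. We say that $d'$ is {\bf good} if, with Gromov products computed in $d'$,
$$\ell_0:=\lim_k\frac1k\E_D[d'(id,x_k)]>0\qquad\text{and}\qquad\sup_{j,k}\E_D\big[(id,x_{j+k})_{x_j}^4\big]<\infty .$$
In this section constants may also depend on $d'$ and on this supremum. For a narrow structure, Theorem \ref{theo:dev} shows that $d$ is good, with $\ell_0\ge1$ and with no additional dependence of the constants.

Put $\ell=\ell_0/\E_D[\tau]$. Define $W_n\in C[0,1]$ by $W_n(j/n)=(d'(id,Z_j)-\ell j)/\sqrt n$ and linear interpolation.

\begin{theo}\label{theo:clt}
Assume that there is a non-degenerate separating renewal structure, and let $d'$ be good. Then
\begin{equation}\label{eq:four}
\E\big[(d'(id,Z_n)-\ell n)^4\big]\le Cn^2,
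\end{equation}
and $d'(id,Z_n)/n\to\ell$ almost surely. There is $\sigma>0$ such that $W_n$ converges in law to Brownian motion with variance $\sigma^2$, both under $\P$ and under $P^\omega$ for almost every $\omega$.
\end{theo}

\subsection{The annealed statements}

Let $Q_k=d'(id,x_k)-\ell\tau_k$. Its defect is $\Psi_{j,k}=-2(id,x_{j+k})_{x_j}$. Under $\P_D$, Theorem \ref{theo:MS} applies to the sequence of blocks, with $\lambda=0$. It gives
$$\E_D\big[(Q_{j+k}-Q_j)^4\big]\le Ck^2.$$
By Kolmogorov's chaining argument, the linear interpolations of $k/n\mapsto Q_k/\sqrt n$ are tight, and $\E_D[\max_{k\le n}Q_k^4]\le Cn^2$. Up to errors bounded in $L^4$, the increments of $Q$ over disjoint intervals are independent and each has the law of some $Q_k$. So these processes converge to Brownian motion with variance $\sigma_0^2$.

Conditioning on $x_1,\dots,x_k$ gives
$$\Var_D(Q_k)\ge k\,\ell^2\,\E_D\big[\Var_D(\tau\,|\,Z_\tau)\big].$$
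Every block that stays in $V$ has positive $\P_D$-probability. Hence $\sigma_0>0$ by non-degeneracy.

Under $\P$, the variable $Q_k$ differs from $Q_{k-1}(\theta_\tau Z)$ by at most $C\tau$. So the same convergence and the same maximal bound hold under $\P$. Let $k(j)\le j$ be the index with $\tau_{k(j)}\le j<\tau_{k(j)+1}$. Then
$$\max_{j\le n}\big|d'(id,Z_j)-\ell j-Q_{k(j)}\big|\le C\max_{k\le n}(\tau_{k+1}-\tau_k),$$
and the right side has fourth moment at most $Cn$. This proves (\ref{eq:four}), and the law of large numbers follows by the Borel--Cantelli lemma. Finally $k(j)/j\to1/\E_D[\tau]$ almost surely. A time change gives the annealed convergence of $W_n$, with $\sigma^2=\sigma_0^2/\E_D[\tau]$.

\subsection{The quenched statement}

Let $F$ be bounded by $1$ and $1$-Lipschitz on $C[0,1]$, and write $F_n(Z)=F(W_n)$. The variance of $E^\omega[F_n(Z)]$ is the covariance of $F_n(Z)$ and $F_n(Z')$, where $Z'$ is a second walk in the same environment. The triangle inequality gives
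$$|F_n(Z)-F_n(\theta_{\tau_k}Z)|\le C\tau_k/\sqrt n.$$

Let $A_k$ be the event that $Z'$ never comes within distance $\rho$ of $V_k$. Fix the first $k$ blocks of $Z$. The rest of $Z$ stays in $V_k$. The first $k$ blocks, and $Z'$ on the event $A_k$, only read sites at distance greater than $\rho$ from $V_k$. Factorizing by (iii) and summing over the first $k$ blocks, we get
$$\E\big[F_n(\theta_{\tau_k}Z)\,F_n(Z')\,;\,A_k\big]=\E_D[F_n(Z)]\;\E\big[F_n(Z')\,;\,A_k\big].$$
Since the structure is separating, it follows that
$$\Var\big(E^\omega[F(W_n)]\big)\le C\big(k/\sqrt n+e^{-\alpha k}\big).$$
With $k=\lceil n^{1/4}\rceil$, this is summable along $n=2^j$. Apply the Borel--Cantelli lemma to a countable convergence-determining family of functions $F$. For almost every $\omega$, we obtain the required convergence of $W_{2^j}$ under $P^\omega$.

For $2^{j-1}<n\le2^j$ and $s=n/2^j$, we have $W_n(t)=s^{-1/2}W_{2^j}(st)$. This rescaling is jointly continuous in $s\in[1/2,1]$ and in the path, and it preserves the Brownian law. So the whole sequence converges. \qed

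\section{Regularity of the rate of escape}\label{sec:lip}

Let $\nu$ and $\nu'$ be laws on the set of probability measures on $S$ that are bounded below by $\kappa$. Their Hellinger distance is $\mathbf h(\nu,\nu')=(1-\int\sqrt{d\nu\,d\nu'})^{1/2}$. Let $\ell(\nu)$ be the rate of escape, for the metric $d$, in the i.i.d.\ environment with one-site law $\nu$.

\begin{theo}\label{theo:lip}
If both environments have narrow, non-degenerate and separating renewal structures, then $|\ell(\nu)-\ell(\nu')|\le C\,\mathbf h(\nu,\nu')$.
\end{theo}

\begin{proof}
Rates of escape are bounded, so we may assume $0<\mathbf h^2\le1/8$. Let $n=\lfloor1/(8\mathbf h^2)\rfloor$. The first $n$ steps of the annealed walk can be generated from $n$ samples of the one-site law, by using a new sample at each new site. The total variation distance between $\nu^{\otimes n}$ and $\nu'^{\otimes n}$ is at most $\sqrt{2n}\,\mathbf h\le1/2$. The same bound therefore holds for the two laws of $d(id,Z_n)$.

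By (\ref{eq:four}), these laws give mass at least $9/10$ to the intervals of radius $C\sqrt n$ about $n\ell(\nu)$ and $n\ell(\nu')$ respectively. The two intervals must meet, so $|\ell(\nu)-\ell(\nu')|\le2C/\sqrt n\le 8C\,\mathbf h$.
\end{proof}

\part{Getting renewal structures}

From now on $G$ is acylindrically hyperbolic; in particular it has exponential growth. The aim of this part is the following.

\begin{theo}\label{theo:exist}
Every admissible environment on $G$ has a narrow, non-degenerate and separating renewal structure. For every action of $G$ on a geodesic hyperbolic space with two independent loxodromic elements, the semigroup generated by the support of $\mu$ contains two independent loxodromic elements.
\end{theo}

\section{Preliminaries}\label{sec:prelim}

\subsection{A tree with tripods}

By \cite[Theorem 1.2]{Bal}, $G$ has a non-elementary acylindrical action on a graph that is quasi-isometric to a tree. By \cite[Theorem 1.3]{Kerr}, such a graph maps to a simplicial tree $T$ with bounded \emph{additive} error on distances. The tree need not be locally finite, and $G$ need not act on it. We identify $T$ with its vertex set.

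\begin{prop}\label{prop:tree}
There are a map $\psi:G\to T$, integers $c,m_0\ge1$ and infinite words $w_1,w_2,w_3$ over $S$ with the following properties. We write $\delta(x,y)=d_T(\psi(x),\psi(y))$, and $b_i(m)$ for the product of the first $m$ letters of $w_i$.
\begin{enumerate}[(T1)]
\item For all $g,x,y\in G$ and $s\in S$, we have $|\delta(gx,gy)-\delta(x,y)|\le c$, $\ \delta(x,xs)\le c$, and $\delta(x,y)\le c\,d(x,y)$.
\item For every $a$ there are integers $R_a,N_a$ such that, if $\delta(x,y)\ge R_a$, at most $N_a$ elements $g$ satisfy $\delta(x,gx)\le a$ and $\delta(y,gy)\le a$.
\item For every $z\in G$ there are three distinct components $B_1(z),B_2(z),B_3(z)$ of $T\setminus\{\psi(z)\}$ with $\psi(zb_i(m))\in B_i(z)$ for all $m\ge m_0$. Moreover $\delta(z,zb_i(m))\ge m/c-c$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\psi_0:G\to T$ be an orbit map followed by the map to $T$. Properties (T1) and (T2) hold for $\psi_0$, the second by acylindricity. They also hold for any map at bounded distance from $\psi_0$.

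Choose three loxodromic elements with distinct attracting points, and let $w_i$ repeat a word for the $i$-th one. Consider the Gromov products of $\psi_0(zb_i(m))$ and $\psi_0(zb_j(n))$ based at $\psi_0(z)$. They are bounded if $i\ne j$, and they tend to infinity with $m$ and $n$ if $i=j$. Both statements are uniform in $z$, by (T1). So $\psi_0(zb_i(m))$ converges to an end $e_i(z)$ of $T$, and the three ends are distinct.

Define $\psi(z)$ to be the center of the tripod spanned by these ends. Its distance to $\psi_0(z)$ is the largest of their three Gromov products, so it is bounded. It follows that the Gromov product of $\psi(zb_i(m))$ and $e_i(z)$, based at $\psi(z)$, tends to infinity uniformly in $z$. This gives (T3), where $B_i(z)$ is the component leading to $e_i(z)$. The linear lower bound holds because the three elements are loxodromic.
\end{proof}

\subsection{Counting crossings}

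For an oriented segment $I=[u,u']$ of $T$, let $I^-$ and $I^+$ be the sets of vertices whose nearest point in $I$ is $u$ and $u'$ respectively. Put $r=R_{6c}+2c$ and $N=N_{6c}$.

\begin{lm}\label{lm:count}
Let $I=[u,u']$ have length $r$, and let $g\in G$ and $j\ge0$. At most $N$ elements $y\in G$ satisfy
$$\psi(y)\in I^-,\qquad d_T(\psi(y),u)=j,\qquad\psi(yg)\in I^+.$$
\end{lm}

\begin{proof}
Suppose there is one such $y$. An $S$-path from $y$ to $yg$ contains elements $k,k'$ whose images are within $c$ of $u,u'$. Fix them, and note that $\delta(k,k')\ge R_{6c}$. Let $\Delta=\delta(id,g)$. For every $y$ as in the statement, $\delta(y,k)\le j+c$ and $\delta(k,yg)\le\Delta-j+2c$. Hence
$$\delta(id,y^{-1}k)\le j+2c,\qquad\delta(y^{-1}k,g)\le\Delta-j+3c.$$
If $\tilde y$ is another such element, the four-point inequality in $T$ gives $\delta(y^{-1}k,\tilde y^{-1}k)+\Delta\le\Delta+5c$. So $\delta(k,y\tilde y^{-1}k)\le6c$. The same argument applies to $k'$, with $j+r$ in place of $j$. We conclude by (T2).
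\end{proof}

\section{Escape in an invariant environment}\label{sec:escape}

This section uses only conditions (i) and (ii) of Definition \ref{df:adm}.

\begin{prop}\label{prop:avoid}
There are an integer $L_0$ and $p>0$, depending on the environment only through $\kappa$, with the following property. For every $x\in G$ and any three segments $K_1,K_2,K_3$ of length at least $L_0$ that start at $\psi(x)$,
$$\P_x\big[\psi(Z_n)\notin K_1^+\cup K_2^+\cup K_3^+\text{ for all }n\big]\ge p.$$
\end{prop}

\begin{proof}
Let $\zeta$ be an independent time with $\P[\zeta\ge n]=\lambda^n$, where $1/2\le\lambda<1$. By invariance, the law of $y^{-1}Z_\zeta$ under $\P_y$ does not depend on $y$. We integrate Lemma \ref{lm:count} against this law. For every segment $I$ of length $r$ and every integer $t\ge0$, we get
\begin{equation}\label{eq:mt}
\sum_{y:\ \psi(y)\in I^-,\ d_T(\psi(y),I)\le t}\P_y\big[\psi(Z_\zeta)\in I^+\big]\le N(t+1).
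\end{equation}
Using exponential growth, choose $a$, then $\eta$, then $b$, so that
$$\frac{2N(c(2a+1)+1)}{|B(a)|}\le\frac1{12},\qquad\eta=\frac12\Big(\frac\kappa2\Big)^a,\qquad\frac{N(2cb+1)}{|B(b)|}\le\frac\eta{12}.$$
Put $L_0=cb+2r+ca$. It suffices to treat segments of length exactly $L_0$. Let $K$ be one of them, and let $t_K$ be the first time at which $\psi(Z_n)\in K^+$. Cut $K$ into consecutive pieces of lengths $cb,r,r,ca$. Call the second piece $J$ and the third $I$. Note that $T\setminus I^-\subset J^+$.

Let $\varphi(z)=P^\omega_z[\psi(Z_\zeta)\in I^-]$. Call $\omega$ \emph{bad} if the sum of $\varphi(z')$, over all $z'$ with $\psi(z')\in I^+$ and $d_T(\psi(z'),I)\le c(2a+1)$, is at least $|B(a)|/2$. Apply (\ref{eq:mt}) to $I$ with the opposite orientation. By Markov's inequality, $\omega$ is bad with probability at most $1/12$.

Suppose that $\omega$ is not bad. Let $z$ be any site whose image is in $K^+$ and within $c$ of the end of $K$. Every $z'\in zB(a)$ appears in the above sum, so one of them has $\varphi(z')<1/2$. The walk can go from $z$ to $z'$ in at most $a$ steps. Since $\zeta$ has no memory,
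$$P^\omega_z[\psi(Z_\zeta)\in J^+]\ge(\lambda\kappa)^a/2\ge\eta .$$
This applies to $z=Z_{t_K}$ when the walk starts at $y\in xB(b)$. The strong Markov property gives
$$\eta\,P^\omega_y[t_K\le\zeta]\le P^\omega_y[\psi(Z_\zeta)\in J^+].$$
The image of $xB(b)$ lies in $J^-$, within $2cb$ of $J$. We average over $\omega$ and $y$, and apply (\ref{eq:mt}) to $J$:
$$\frac1{|B(b)|}\sum_{y\in xB(b)}\P_y[t_K\le\zeta]\le\frac1{12}+\frac1{12}.$$
Let $\lambda\to1$ and sum over the three segments. We find $y\in xB(b)$ from which the annealed walk avoids all three sets $K_i^+$ with probability at least $1/2$. In every environment, the walk goes from $x$ to $y$ inside $xB(b)$ with probability at least $\kappa^b$. So $p=\kappa^b/2$ works.
\end{proof}

\section{Backtracking with exponential decay}\label{sec:back}

\emph{Choice of constants.} Fix integers $L$ and $R$ with
$$L>\max\{L_0,\,r,\,5c,\,cm_0,\,c\rho\},\qquad R\ge\max\{10L,\,R_{3L}\}.$$
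Then fix $m\ge m_0$ so that the elements $b_i:=b_i(m)$ satisfy $\delta(z,zb_i)\ge R$ for all $z$. Put $\eps=(\kappa/4)^m$ and $q=1-\eps p$. Two sites whose images are at distance at least $L$ are at $d$-distance greater than $\rho$.

Root $T$ at $o=\psi(id)$. The depth of a vertex is its distance to $o$, and $T_u$ consists of $u$ and its descendants. We have $\delta(id,b_i^{-1})\ge R$. Let $h_i$ be the vertex of depth $L$ on $[o,\psi(b_i^{-1})]$, and define
\begin{equation}\label{eq:V}
V=\{g\in G:\ \psi(g)\notin T_{h_1}\cup T_{h_2}\cup T_{h_3}\}.
\end{equation}
Let $t_V$ be the exit time from $V$. Proposition \ref{prop:avoid} gives $\P[t_V=\infty]\ge p$. In this section we show that if the walk leaves $V$, it does so early.

\begin{prop}\label{prop:back}
For all $l$, we have $\P\big[t_V<\infty,\ \#\{Z_0,\dots,Z_{t_V}\}\ge l\big]\le Ce^{-\alpha l}$.
\end{prop}

\subsection{Exposed points}

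Call $i$ {\bf outward} at $z$ if $o\notin B_i(z)$. In that case $B_i(z)$ consists of descendants of $\psi(z)$. At least two indices are outward at each $z$. Let $u_i(z)$ be the vertex of $[\psi(z),\psi(zb_i)]$ at distance $L$ from $\psi(z)$.

Given a finite set $A\ni z$, an outward index $i$ is {\bf free} if $T_{u_i(z)}$ does not meet $\psi(A)$. The point $z$ is {\bf exposed} in $A$ if it has a free index.

\begin{lm}\label{lm:exposed}
Every finite set $A\subset G$ has at least $|A|/(1+6LN)$ exposed points.
\end{lm}

\begin{proof}
Let $K$ be the subtree spanned by $o$ and $\psi(A)$, and let $e$ be the number of its vertices with no child in $K$. Each of these is the image of an exposed point. Call a vertex a fork if it has at least two children in $K$. The forks have at most $2e$ children in total. So at most $2Le$ vertices of $K$ have a fork among their $L$ nearest strict ancestors.

Suppose $z$ is not exposed, and let $i$ be outward at $z$. Then $\psi(z)$ is a fork and $u_i(z)\in K$. So $u_i(z)$ is one of the vertices just counted. Given $i$ and $u_i(z)$, we know the first $r$ edges of $[\psi(z),\psi(zb_i)]$. Lemma \ref{lm:count}, with $g=b_i$ and $j=0$, leaves at most $N$ choices for $z$. Hence at most $6LNe$ points are not exposed.
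\end{proof}

\subsection{Launches and gates}

A time $n$ is an {\bf opportunity} if $Z_n$ is exposed in $\{Z_0,\dots,Z_n\}$. If a point is exposed in this set, the time of its first visit was an opportunity. So by Lemma \ref{lm:exposed},
\begin{equation}\label{eq:range}
\#\{Z_0,\dots,Z_n\}\le C\,\#\{\text{opportunities in }[0,n]\}.
\end{equation}

A time $n$ is a {\bf launch} if $n-m$ is an opportunity, the last $m$ coins spell the beginning of $w_i$ for an index $i$ that was free at time $n-m$, and the last $m$ marks are $0,\dots,0,1$. Because of the marks, two launches are at least $m$ steps apart.

Given the past, each opportunity is followed $m$ steps later by a launch with probability at least $\eps$. By considering opportunities at least $m$ steps apart, we obtain:
\begin{equation}\label{eq:wait}
\begin{gathered}
\text{given the past at any stopping time, the number of opportunities}\\
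\text{until the next launch has exponential tail.}
\end{gathered}
\end{equation}
The walk visits infinitely many sites, by ellipticity. So there are infinitely many launches.

To a launch $n$ we attach two vertices. The first is $u=u_i(Z_{n-m})$. The second is the ancestor $v$ of $\psi(Z_n)$ at distance $3L$, which we call its {\bf gate}. Thus $v\in T_u$ and $d_T(u,v)\ge6L$. Since the last $m$ steps were forced, \emph{no site read before time $n$ has its image in $T_u$}.

The gate is {\bf open} from time $n$ until $\psi(Z)$ first leaves $T_v$, when it {\bf closes} for good. Lemma \ref{lm:fresh} and Proposition \ref{prop:avoid} give
\begin{equation}\label{eq:gate}
\P[\text{the gate never closes}\mid\text{the past at time }n]\ge p.
\end{equation}
Open gates are nested. Indeed, suppose $v$ is still open at a later launch $n'$, with vertices $u',v'$. Then $\psi(Z_{n'-m})\in T_v$, and so $T_{v'}\subset T_{u'}\subset T_v$.

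\begin{lm}\label{lm:side}
Let $v\in T_u$. Suppose that at a stopping time the walk is at $y$, with $\psi(y)\in T_u\setminus T_v$, and that no site read so far has its image in $T_u\setminus T_v$. Then, with conditional probability at least $\eps p$, the image of the walk stays forever in the union of $T_u\setminus T_v$ and the ball of radius $L$ about $\psi(y)$. We may also condition on a record of a second walk that reads no such site.
\end{lm}

\begin{proof}
One of the three components $B_i(y)$ contains neither $o$ nor $v$. It is contained in $T_u\setminus T_v$. With probability at least $\eps$, the next $m$ coins spell the beginning of $w_i$. During these steps, the image of the walk is in $B_i(y)$ or within $cm_0<L$ of $\psi(y)$.

Let $\bar v$ be the ancestor of $\psi(yb_i)$ at distance $L$. Then $T_{\bar v}$ lies in $B_i(y)$, at distance more than $L$ from its complement. By Lemma \ref{lm:fresh} and Proposition \ref{prop:avoid}, the image of the walk stays in $T_{\bar v}$ with probability at least $p$.
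\end{proof}

\begin{lm}\label{lm:pop}
Given the past at a stopping time, the probability that at least $j$ of the gates open at that time ever close is at most $q^{j-1}$.
\end{lm}

\begin{proof}
List these gates as $v_1,v_2,\dots$, starting with the deepest. Let $u_1,u_2,\dots$ be the other vertices of their launches. The gates can only close in this order.

When $v_j$ closes, the image of the walk is outside $T_{v_j}$ and within $c$ of $v_j$. The sites read before the launch of $v_j$ have images outside $T_{u_j}$. Those read since then have images in $T_{v_j}$. So Lemma \ref{lm:side} applies. With probability at least $\eps p$, the image of the walk stays in $T_{u_j}\subset T_{v_{j+1}}$, and $v_{j+1}$ never closes. The lemma follows by conditioning at the successive closing times.
\end{proof}

\subsection{Proof of Proposition \ref{prop:back}}

Let $J$ be a large integer. Put $\beta_0=0$. Let $\beta_{k+1}$ be the first time at which $J$ gates created after $\beta_k$ are open together.

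\medskip
{\bf Claim 1.} Given the past at $\beta_k$, the number of launches in $(\beta_k,\beta_{k+1}]$ has exponential tail. In particular all the $\beta_k$ are finite.

\medskip
Define the rank of such a launch to be the number of gates created after $\beta_k$ that are open at that time, its own included. Ranks lie in $\{1,\dots,J\}$. Suppose the gate of a launch of rank $j$ never closes. By nesting, the older open gates never close either, so all later launches have rank greater than $j$. By (\ref{eq:gate}), the number of launches of rank $j$ is dominated by a geometric variable of parameter $p$. Summing over the $J$ ranks proves the claim.

\medskip
{\bf Claim 2.} If $J$ is large enough in terms of $q$, then $\P[\beta_k<t_V<\infty]\le q^{-1}2^{-k}$.

\medskip
Let $O_k$ be the number of gates open at time $\beta_k$, and let $\Pi_k$ be the number of these that ever close. Then $O_{k+1}\ge O_k-\Pi_k+J$. By Lemma \ref{lm:pop}, the conditional mean of $q^{-\Pi_k/2}$ is bounded in terms of $q$. So for $J$ large,
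$$\E\big[q^{O_{k+1}/2}\mid\text{the past at }\beta_k\big]\le\tfrac12\,q^{O_k/2},\qquad\text{and hence}\qquad\E[q^{O_k/2}]\le2^{-k}.$$
Let $v$ be a gate created before $t_V$. It has depth greater than $L$, and $T_v$ meets $\psi(V)$. So $T_v$ is disjoint from the three trees $T_{h_i}$. On the event $\beta_k<t_V<\infty$, all the gates open at $\beta_k$ therefore close. By Lemma \ref{lm:pop}, this has probability at most $\E[q^{O_k-1}]$, which proves the claim.

\medskip
We now count launches and opportunities up to $t_V$, setting both counts to $0$ when $t_V=\infty$. By the two claims and Lemma \ref{lm:sum}, the number of launches has exponential tail. By (\ref{eq:wait}) and Lemma \ref{lm:sum} again, so does the number of opportunities. We conclude with (\ref{eq:range}). \qed

\section{Construction of the renewal structure}\label{sec:constr}

We keep the set $V$ of (\ref{eq:V}). The next lemma compares its translates with subtrees of $T$.

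\begin{lm}\label{lm:cone}
Consider a launch at the site $x$, with vertices $u$ and $v$. The $\rho$-neighbourhood of $xV$ is contained in $\psi^{-1}(T_v)$. If $x\in V$, then $\psi^{-1}(T_u)\subset V$.
\end{lm}

\begin{proof}
Write $x=zb_i$, where $z$ is the position $m$ steps earlier. Let $v'$ be the ancestor of $\psi(x)$ at distance $2L$, and suppose $\psi(y)\notin T_{v'}$. The geodesics from $\psi(x)$ to $\psi(y)$ and to $\psi(z)$ then share at least $2L$ edges. Translation by $x^{-1}$ changes this Gromov product by at most $3c/2$. So $\psi(x^{-1}y)\in T_{h_i}$, that is, $y\notin xV$. Thus $\psi(xV)\subset T_{v'}$. The first assertion follows because $v'$ lies $L$ levels below $v$.

Since $u$ has depth at least $L$, the tree $T_u$ is either contained in some $T_{h_j}$ or disjoint from all three. It contains $\psi(x)$, which gives the second assertion.
\end{proof}

\subsection{Successive attempts}

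Put $t'_0=0$. For $j\ge1$, let $t_j$ be the first launch after $t'_{j-1}$, and let $t'_j$ be the first time after $t_j$ at which the walk leaves $Z_{t_j}V$. The procedure stops when $t'_j=\infty$. We declare a record to be a block if its final time is one of the $t_j$.

Property (R1) follows from Proposition \ref{prop:avoid}. Property (R2) follows from Lemma \ref{lm:cone}, since neither $id$ nor any site read before a launch has its image in $T_u$. By Lemma \ref{lm:fresh}, each attempt has $t'_j=\infty$ with conditional probability $\P[D]\ge p$. So the number $K$ of attempts is geometric, and (R3) holds with $\tau=t_K$.

For (R4), let $Y_j$ be the number of opportunities in $[t'_{j-1},t_j]$. If $t'_j<\infty$, add to it the number of sites visited in $[t_j,t'_j]$. Put $Y_j=0$ for $j>K$. Given the past at $t'_{j-1}$, the variable $Y_j$ has exponential tail, by (\ref{eq:wait}), Lemma \ref{lm:fresh} and Proposition \ref{prop:back}. An exposed point of $\{Z_0,\dots,Z_\tau\}$ is first visited either during a failed attempt or at an opportunity outside the failed attempts. So Lemma \ref{lm:exposed} gives
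$$\#\{Z_0,\dots,Z_\tau\}\le C(Y_1+\dots+Y_K),$$
and (R4) follows from Lemma \ref{lm:sum}.

\subsection{The structure is narrow}

Every $h\in\partial V$ satisfies $\delta(id,h)\le L+c$, and the endpoint $g$ of a block satisfies $\delta(id,g)\ge R$. If $h=gh'$ with $h,h'\in\partial V$, we would get $\delta(id,g)\le2L+3c<R$. So $h\ne gh'$.

Fix $g$ and $g'=h^{-1}gh'$ in the finite $d$-ball of radius $M$. Then $\delta(id,h)\le L+c$ and $\delta(g,hg')\le L+2c$. Suppose $h$ and $\tilde h$ both satisfy these two inequalities, and let $k=\tilde hh^{-1}$. By (T1),
$$\delta(id,k)\le2L+3c,\qquad\delta(g,kg)\le2L+5c\le3L.$$
Since $R\ge R_{3L}$, property (T2) leaves finitely many choices for $h$. Let $f(M)$ be the largest value of $d(id,h)$ over all these choices of $g$, $g'$ and $h$.

\subsection{The structure is non-degenerate}

Since $\P[D]>0$, there is a block that stays in $V$. Let $s_1,\dots,s_n$ be its steps. Consider the record with forced steps $s_1,s_1^{-1},s_1,s_2,\dots,s_n$ in which only the last mark is $1$. It stays in $V$ and has the same endpoint. Up to the start of the last $m$ steps, the only additional site it can visit is $s_1$. The image of $s_1$ has depth at most $c<L$, so the index used in the last $m$ steps is still free. Hence $n+2$ is the first launch of this record, which is therefore a block.

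\subsection{The structure is separating}

Fix a possible sequence $\pi$ of blocks $0,\dots,k-1$. The quenched probability that $Z'$ comes within distance $\rho$ of $V_k$ depends only on the sites at distance greater than $\rho$ from $V_k$. By (iii), conditioning on the first $k$ blocks being $\pi$ therefore gives this event the same probability as conditioning on $Z$ beginning with the record $\pi$. We use the latter conditioning.

Let $u_j,v_j$ be the vertices of the final launch of block $j$, viewed as a record started at $id$. Put
$$U_j=x_j\psi^{-1}(T_{u_j}),\qquad U'_j=x_j\psi^{-1}(T_{v_j}).$$
By Lemma \ref{lm:cone}, $U'_j$ contains the $\rho$-neighbourhood of $V_{j+1}$, and $U_j\subset V_j$ for $j\ge1$. Thus
$$U_0\supset U'_0\supset U_1\supset U'_1\supset\dots\supset U'_{k-1},\qquad id\notin U_0 .$$
Blocks $0,\dots,j$ read no site of $U_j$, and later blocks only read sites of $V_{j+1}\subset U'_j$. So $\pi$ reads no site of $U_j\setminus U'_j$.

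When $Z'$ first enters $U_j$, the vertex $\psi(x_j^{-1}Z')$ is within $c$ of $u_j$. It is therefore at distance more than $L$ from $T_{v_j}$. Translate by $x_j^{-1}$ and apply Lemma \ref{lm:side} to $Z'$. With conditional probability at least $\eps p$, it never enters $U'_j$. Hence $Z'$ reaches $U'_{k-1}$ with probability at most $q^k$. This completes the proof of the first assertion of Theorem \ref{theo:exist}. \qed

\section{Other actions on hyperbolic spaces}\label{sec:other}

We now prove the second assertion of Theorem \ref{theo:exist}. Let $G$ act on a geodesic hyperbolic space $X$ with two independent loxodromic elements. Let $\Gamma$ be the semigroup generated by the support of $\mu$. This support is the set of endpoints of blocks that stay in $V$. By ping-pong, there are $f_1,f_2\in G$ that freely generate a subgroup $F$ whose orbit map to $X$ is a quasi-isometric embedding. Constants in this section may depend on $f_1$ and $f_2$.

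\begin{lm}\label{lm:support}
For every large $k$ there are $x\in G$, and $y$ in a finite set independent of $k$, such that $xwy\in\operatorname{supp}\mu$ for at least $2^k/C$ elements $w\in F$ of length at most $k$.
\end{lm}

\begin{proof}
Spell $f_1$ and $f_2$ in the alphabet $S$. Let $A_k$ be the union of the paths from $id$ that spell the positive words of length $k$ in $f_1,f_2$. This set is connected, is contained in $B(Ck)$ and has at least $2^k$ elements. Each of them has the form $we$, where $w\in F$ has length at most $k$ and $e$ lies in a fixed finite set.

Follow a fixed block that stays in $V$, and continue along $w_i$ for an index $i$ that is outward at its endpoint. By (T3), after $O(k)$ steps we reach a site $x$ such that all of $\psi(xA_k)$ has depth at least $2L$. The images of the continuation and of $xA_k$ lie below the same vertex of depth $L$ as the endpoint of the block. So the union $A$ of our path and $xA_k$ is a connected subset of $V$.

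By Lemma \ref{lm:exposed}, at least $2^k/C-O(k)$ points $z\in xA_k$ are exposed in $A$. For such a $z$, with free index $j$, take a forced path in $A$ from $id$ to $z$, followed by the first $m$ letters of $w_j$. Let only the last mark be $1$. This record is a block that stays in $V$, so $zb_j\in\operatorname{supp}\mu$. Write $z=xwe$, and keep the most frequent value of $(e,j)$. Then $y=eb_j$ works.
\end{proof}

Since $F$ is quasi-isometrically embedded, the lemma shows that $\Gamma$ has unbounded orbits in $X$.

Suppose that $\Gamma$ preserves a non-empty finite set $\Phi\subset\partial X$. If $w$ and $w'$ are as in the lemma, then $w^{-1}w'$ stabilizes $y\Phi$. The stabilizer of $y\Phi$ in $F$ is cyclic, because a non-cyclic subgroup of $F$ contains independent loxodromic elements. It thus has only $O(k)$ elements of length at most $2k$, a contradiction. So all orbits of $\Gamma$ and of $\Gamma^{-1}$ in $\partial X$ are infinite.

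A semigroup of isometries of a hyperbolic space either has bounded orbits, or fixes a boundary point, or contains a loxodromic element \cite[Theorem 6.2.3]{DSU}. So $\Gamma$ contains a loxodromic element $h$, with fixed points $h^\pm$. Choose $g,g'\in\Gamma$ such that $gh^+$, $g'^{-1}h^-$, $h^+$ and $h^-$ are distinct. For large $n$, the element $gh^ng'$ is loxodromic, with fixed points close to $gh^+$ and $g'^{-1}h^-$. It is therefore independent of $h$. \qed

\part{Conclusions}

\section{Statements of the main results}\label{sec:main}

Let $G$ be a finitely generated acylindrically hyperbolic group, $S$ a finite symmetric generating set and $d$ a word metric. Let $\omega$ be an admissible environment with parameters $\kappa$ and $\rho$. The constants $C$ and $\alpha$ depend only on $G,S,d,\kappa,\rho$.

The first statement combines Theorem \ref{theo:exist} with Proposition \ref{prop:iid} and Theorem \ref{theo:dev}. Its last item implies the first half of Theorem \ref{theo:intro}.

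\begin{theo}[Renewal and deviation inequality]\label{theo:A}
Under $\P$, there are random times $0=\tau_0<\tau_1<\cdots$ such that the following hold.
\begin{enumerate}
\item The sequences of steps between consecutive times $\tau_k$ are independent, and all but the first have the same law.
\item Each piece visits more than $l$ sites with probability at most $Ce^{-\alpha l}$, and lasts more than $n$ steps with probability at most $Ce^{-n^\alpha}$.
\item For all $n$ and $l$, the probability that $Z_n$ is at distance at least $l$ from some $d$-geodesic joining $id$ to some later position of the walk is at most $Ce^{-\alpha l}$.
\end{enumerate}
\end{theo}

For an isometric action of $G$ on a space $Y$ with a basepoint $y_0$, write $d_Y(g,h)=d_Y(gy_0,hy_0)$. We refer to \cite[Definition 10.1]{MS} for acylindrically intermediate spaces. By \cite[Proposition 10.3]{MS}, for a Mapping Class Group acting on the curve complex, they include Teichm\"uller space with the Teichm\"uller or the Weil--Petersson metric.

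\begin{theo}[Quenched invariance principle]\label{theo:B}
Let $d'$ be one of the following:
\begin{enumerate}[(a)]
\item a word metric;
\item $d_Y$, where $Y$ is acylindrically intermediate for a non-elementary acylindrical action of $G$ on a geodesic hyperbolic space;
\item $d_X$, for any action of $G$ on a geodesic hyperbolic space $X$ with two independent loxodromic elements.
\end{enumerate}
There are non-random $\ell>0$ and $\sigma>0$ such that the following hold under $\P$, and under $P^\omega$ for almost every $\omega$. Almost surely $d'(id,Z_n)/n\to\ell$, and the linearly interpolated processes
$$\Big(\frac{d'(id,Z_{nt})-\ell nt}{\sigma\sqrt n}\Big)_{0\le t\le1}$$
converge in law to standard Brownian motion.
\end{theo}

\begin{proof}
By Theorems \ref{theo:exist} and \ref{theo:clt}, we only have to check that $d'$ is good. In case (a), take $d=d'$ and use Theorem \ref{theo:dev}. In the other two cases, $\mu$ has exponential tail, and its support generates a non-elementary semigroup by Theorem \ref{theo:exist}. An ordinary random walk with these two properties has positive rate of escape in $d'$, and its Gromov products $(id,x_{j+k})_{x_j}$ have exponential tails, uniformly in $j$ and $k$. In case (b) this is \cite[Theorems 9.1 and 10.7]{MS}. In case (c), the rate of escape is positive by \cite{MT,Gou}, and the bound on Gromov products is the deviation inequality of \cite{BMSS}.
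\end{proof}

The last statement follows from Theorems \ref{theo:exist} and \ref{theo:lip}. The lower bound comes from $\ell=\ell_0/\E_D[\tau]$ and $\ell_0\ge1$.

\begin{theo}[Rate of escape]\label{theo:C}
Let $\nu$ and $\nu'$ be the one-site laws of two i.i.d.\ environments with ellipticity constant $\kappa$. The rates of escape in the word metric $d$ satisfy
$$\ell(\nu)\ge1/C\qquad\text{and}\qquad|\ell(\nu)-\ell(\nu')|\le C\,\mathbf h(\nu,\nu').$$
\end{theo}

\end{document}
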